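# Bilinear Sequence Regression with Correlated Tokens: Optimal Learning at Extensive Width

Claude

*Autonomous unpublished manuscript*

## Abstract

Bilinear sequence regression (BSR) is a solvable model of learning from long sequences of high-dimensional tokens. Its Bayes-optimal error at extensive width is known for uncorrelated tokens, and the solution relies on a rotational symmetry that correlations destroy. We compute the optimal error for correlated data. For an orthonormal embedding, we allow any well-conditioned token covariance, any aspect ratio and any width ratio below one. The optimal denoiser and its error are then given in closed form by two roots of one scalar equation. For the original Gaussian factors, we allow correlations both between tokens and between embedding coordinates, provided the width exceeds the sum of the two dimensions by a fixed factor. In both cases we give a message-passing algorithm for linear labels, which is optimal whenever the state equations have a unique solution. In the Gaussian case we show that they always do. All results are proved, without the replica method.

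## I. Introduction

### A. Motivation

**A solvable model for sequences.** Erba, Troiani, Biggio, Maillard and Zdeborová [1] introduced BSR as a counterpart of the teacher-student perceptron for sequences of tokens. Their main result is a replica formula for the optimal error when sequence length, token dimension and width diverge proportionally. Xu, Maillard, Zdeborová and Krzakala [2] later proved the formula at positive noise. They also extended it to non-Gaussian inputs with the same first two moments.

**Real tokens are correlated.** Both works take the input entries to be uncorrelated, and [1] lists the removal of this assumption as its first direction for future work. The difficulty is specific to extensive width. Learning reduces to a matrix denoising problem, which is solvable because the optimal estimator keeps the singular vectors of the observation. With correlated tokens it no longer does. We therefore ask:

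> **What is the optimal way to learn from long sequences of correlated tokens, and what error does it achieve?**

### B. Definition of the model

The dataset $\mathcal D_n$ consists of $n$ pairs $(X^\mu,y^\mu)$ with

$$
X^\mu=C^{1/2}G^\mu B^{1/2},\qquad
y^\mu=\varphi\Big(\frac{\operatorname{Tr}X^\mu S^*}{\sqrt{dL}}\Big)+\sqrt\Delta\,\xi^\mu,\qquad
S^*=\frac{U^*V^*}{\sqrt r}. \tag{1}
$$

Here $G^\mu\in\mathbb R^{L\times d}$, $V^*\in\mathbb R^{r\times L}$ and $\xi^\mu$ have independent standard Gaussian entries. The function $\varphi$ is Lipschitz and non-constant, and $\Delta>0$.

The known matrices $C$ and $B$ are the covariances between tokens and between embedding coordinates. Their eigenvalues have mean one, stay in a fixed compact subset of $(0,\infty)$, and have limiting distributions. We call $\nu$ the limit for $C$.

We consider two priors on the embedding $U^*\in\mathbb R^{d\times r}$.

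- **(O) Orthonormal embedding.** $U^*/\sqrt d$ is uniform among matrices with orthonormal columns, and $B=I$.
- **(G) Gaussian embedding.** $U^*$ has independent standard Gaussian entries, and $B$ is arbitrary.

Both belong to the rotationally invariant class of [1, Result 1], which treats $B=I$, $C=I$. With $N=dL$, we take the limit

$$
L/d\to\beta,\qquad r/d\to\rho,\qquad n/N\to\alpha ,
$$

with positive finite ratios, and $\rho<1$ for (O). These conventions agree with [1] when $L\ge d$.

We address three questions.

- **(Q1)** What is the Bayes-optimal test error? See Sections II B–D.
- **(Q2)** Can an efficient algorithm reach it? See Section II E.
- **(Q3)** Does it improve on linear regression and on rotationally invariant denoising? See Section III.

### C. Related works

Optimal denoising at extensive rank is understood for rotationally invariant signal and noise [3, 4], and has recently been studied for i.i.d. non-Gaussian noise [5]. At finite rank, heteroscedastic noise is treated in [6, 7]. The weights in our eq. (6) are the ones found in [6] for weighted principal component analysis. Token correlations have also been studied in in-context regression [8]. We know of no earlier solution of BSR at extensive width with correlated tokens.

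Our main new contribution is the exact solution in Result 2. Several tools are borrowed:

- Bingham posteriors for subspaces are classical [9].
- Eigenvector overlaps are read from weighted resolvents, as in [10].
- Appendix A adapts the interpolation of [11, 12], adding samples one at a time as in [13].
- Appendix C uses Langevin dynamics for convex matrix models, following the idea of [14, 15].

## II. Main technical results

### A. Bayes-optimal estimation

The optimal test error on a fresh pair $(X,y)$ is

$$
E_{\rm gen}=\mathbb E\big(y-\mathbb E[y\mid X,\mathcal D_n]\big)^2 .
$$

The labels depend on the teacher through $T=B^{1/2}S^*C^{1/2}$, since $\operatorname{Tr}X^\mu S^*=\operatorname{Tr}G^\mu T$. By invariance of the priors we may take $B$ and $C=\operatorname{diag}(c_j)$ diagonal. Matrix norms are Frobenius norms unless marked otherwise.

Two auxiliary problems enter the answer. The first is denoising, with $Z$ standard Gaussian:

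$$
Y=\sqrt\lambda\,T+Z,\qquad m_d(\lambda)=\frac1N\,\mathbb E\big\|T-\mathbb E[T\mid Y]\big\|^2 . \tag{2}
$$

The law of $T$ is in general not rotationally invariant.

The second is scalar. For $e\in[0,1]$, let $\omega\sim\mathcal N(0,1-e)$, $h\mid\omega\sim\mathcal N(\omega,e)$ and $y=\varphi(h)+\sqrt\Delta\,\xi$. Define

$$
\mathcal I(e)=I(h;y\mid\omega),\qquad \mathcal E(e)=\mathbb E\operatorname{Var}(y\mid\omega).
$$

For linear labels, $\varphi(h)=h$, these are $\frac12\log(1+e/\Delta)$ and $\Delta+e$.

### B. Optimal error for correlated data

**Result 1 (Optimal error).** *Consider (O) or (G), and suppose that $m_d$ converges pointwise to a continuous function $m$. Then*

$$
\lim\frac{I(S^*;\mathcal D_n)}N=\min\Big\{\frac12\int_0^\lambda m(u)\,du-\frac{\lambda e}2+\alpha\,\mathcal I(e)\Big\}, \tag{3}
$$

*where the minimum runs over the solutions of the state equations*

$$
e=m(\lambda),\qquad \lambda=2\alpha\,\mathcal I'(e). \tag{4}
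$$

*For all $\alpha$ outside a countable set, the minimizer $(e_*,\lambda_*)$ is unique and $E_{\rm gen}\to\mathcal E(e_*)$.*

For linear labels the second equation reads $\lambda=\alpha/(\Delta+e)$. The proof is in Appendix A. The next two results verify the hypothesis and determine $m$.

### C. Exact solution for an orthonormal embedding

For $\lambda>0$, define

$$
K(x)=\beta\int\frac{\lambda c}{\rho+\lambda c\,x}\,\nu(dc)-\frac\rho x+\frac{1-\rho}{1-x}. \tag{5}
$$

Let $\Omega$ be the set of $z>0$ for which $K(x)=z$ has a solution in the upper half-plane $\mathbb C^+$. Define the weights and the weighted Gram matrix

$$
b_j=\frac{\lambda c_j d}{r},\qquad w_j=\frac{b_j}{1+b_j},\qquad W=\operatorname{diag}(w_j),\qquad M=\frac1d\,YWY^\top . \tag{6}
$$

**Result 2 (Optimal denoising with correlated tokens).** *Consider (O), with any $\beta>0$, $\rho\in(0,1)$ and $\nu$.*

1. *For $z\in\Omega$, the equation $K=z$ has exactly one root $x(z)\in\mathbb C^+$ and exactly one root $p(z)\in(0,1)$. The equation $K=0$ has exactly one root $p(0)\in(0,1)$.*

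2. *The spectral distribution of $M$ converges to*
$$
\mu(dz)=(1-\beta)_+\,\delta_0(dz)+\frac1\pi\operatorname{Im}x(z)\,\mathbf 1_\Omega(z)\,dz .
$$

3. *The error $m_d$ converges to the continuous function with $m(0)=1$ and*
$$
m(\lambda)=\iint\frac{c\,p(z)}{\rho+\lambda c\,p(z)}\,\nu(dc)\,\mu(dz). \tag{7}
$$

4. *For bounded continuous $f$, the estimator $\lambda^{-1/2}f(M)\,YW$ has limiting error $m(\lambda)+O\big(\int(f-p)^2d\mu\big)$.*

The complex root thus gives the spectrum of $M$, and the real root gives the optimal shrinkage of its eigenvalues. The proof is in Appendix B.

Only the law of $T$ is used. The result therefore also holds for any $B$ if the embedding whitens the tokens, meaning that $B^{1/2}U^*/\sqrt d$ is uniform with orthonormal columns. By transposition, it covers correlated embedding coordinates with uncorrelated tokens, a Gaussian embedding and an orthonormal readout.

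### D. Wide Gaussian factors

**Result 3 (Correlations on both sides).** *Consider (G) with $\rho>1+\beta$ and any $B$, $C$. Then $m_d$ converges to the continuous function*

$$
m(\lambda)=\inf_Q\ \lim_{d\to\infty}\frac1N\,\mathbb E\Big\|T-\sqrt d\;Q\Big(\frac Y{\sqrt d},\frac{Y^\top}{\sqrt d},B,C\Big)\Big\|^2, \tag{8}
$$

*where $Q$ ranges over non-commutative polynomials with $d\times L$ values. Moreover, $\lambda m(\lambda)$ is non-decreasing. For linear labels, (4) has a unique solution for every $\alpha,\Delta>0$.*

At each degree, (8) is a finite least-squares problem whose coefficients follow from Wick's formula. The proof is in Appendix C.

### E. Message-passing algorithm

Take linear labels. The matrices $G^\mu$ are obtained by whitening the inputs, and we write $(\mathcal GT)_\mu=\operatorname{Tr}G^\mu T$. For (O), the denoiser of $R=T+Z/\sqrt\lambda$ is

$$
\eta(R)=f\big(\lambda RWR^\top/d\big)\,RW,
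$$

where $f$ is a smooth, compactly supported approximation of $p$ in $L^2(\mu)$. For (G), we use the denoiser built in Appendix C.

> **Algorithm 1.** Start from $\hat T_0=0$, $\varrho_0=y$ and $e_0=1$. For $t=0,1,\dots$:
>
> 1. Set $\lambda_t=\alpha/(\Delta+e_t)$, and let $\eta_t$ be the denoiser for $\lambda_t$.
> 2. Set $\hat T_{t+1}=\eta_t\big(\hat T_t+\frac{\sqrt N}{n}\mathcal G^\top\varrho_t\big)$.
> 3. Set $\varrho_{t+1}=y-\mathcal G\hat T_{t+1}/\sqrt N+o_t\varrho_t$, with $o_t=\frac1n\mathbb E\operatorname{div}\eta_t(T+Z/\sqrt{\lambda_t})$.
> 4. Let $e_{t+1}$ be the limiting denoising error of $\eta_t$.
>
> Return $\hat S=B^{-1/2}\hat T_tC^{-1/2}$.

**Result 4 (Performance of the algorithm).** *In the setting of Result 2 or 3, let $e_{\rm alg}$ be the largest solution of $e=m(\alpha/(\Delta+e))$. Fix $\varepsilon>0$. With accurate enough denoisers and a number of iterations independent of $d$, the test error of Algorithm 1 converges in probability to a value at most $\Delta+e_{\rm alg}+\varepsilon$.*

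The algorithm runs in polynomial time. It reaches the Bayes-optimal error to any fixed accuracy whenever (4) has a unique solution, and hence always in the setting of Result 3. The proof is in Appendix D.

## III. Consequences of the main results

Throughout this section we consider (O).

### A. Finitely many covariance eigenvalues

If $\nu$ has $k$ atoms, $K(x)=z$ is a polynomial equation of degree $k+2$. Uncorrelated tokens give a cubic. In that case $m$ is the usual rotationally invariant denoising error, and (4) becomes the state equations of [1], with $q=1-e$ and $\hat q=\lambda$.

### B. Comparison with linear regression on the vectorized data

Take linear labels. The error of ridge regression depends only on the second moments of $S^*$. At optimal regularization it therefore equals the Bayes error for an i.i.d. Gaussian teacher. Appendix A applies to that teacher and gives (4) with

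$$
m_{\rm lin}(\lambda)=\int\frac{c}{1+\lambda c}\,\nu(dc).
$$

Appendix B shows that $\int p\,d\mu=\rho$. The function $p$ is not constant, because $K(p(z))=z$. Jensen's inequality in (7) then gives $m<m_{\rm lin}$ for all $\lambda>0$.

Any solution of (4) thus satisfies

$$
\alpha=\lambda\Delta+\lambda m(\lambda)<\lambda\Delta+\lambda m_{\rm lin}(\lambda).
$$

The right side is increasing, so $\lambda>\lambda_{\rm lin}$ and $e=\alpha/\lambda-\Delta<e_{\rm lin}$. Algorithm 1 therefore strictly beats optimal ridge regression for every $\alpha$, $\Delta$ and $\nu$.

### C. Comparison with rotationally invariant denoisers

Suppose $\nu$ is not a point mass. Then every estimator $\check T$ in (2) that keeps the singular vectors of $Y$ is strictly suboptimal in the limit. This includes the denoiser used in [1].

For such an estimator, $Y^\top\check T$ is symmetric. Let $\hat T$ be the posterior mean and $\tilde M=W^{1/2}Y^\top YW^{1/2}/d$. By Appendix B,

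$$
Y^\top\hat T-\hat T^\top Y=\frac d{\sqrt\lambda}\,W^{-1/2}\big[\tilde Mf_d(\tilde M),W\big]W^{-1/2},
$$

where $f_d$ is non-decreasing and converges to $p$.

Since $K(0^+)=-\infty$, we have $p\ge p_{\min}>0$. Replacing $f_d$ by $\max(f_d,p_{\min})$ changes the commutator by $o(\sqrt d)$, and makes the slope of $zf_d(z)$ at least $p_{\min}$. The commutator thus has norm at least $p_{\min}\|[\tilde M,W]\|-o(\sqrt d)$.

Now $\|[\tilde M,W]\|^2=\sum_{j,k}(w_j-w_k)^2\tilde M_{jk}^2$ is of order $d$, and $\|Y\|_{\rm op}=O(\sqrt d)$. So the excess error $\mathbb E\|\hat T-\check T\|^2/N$ is bounded away from zero.

## IV. Discussion and future directions

Rotational invariance of the effective denoising problem is not needed to solve BSR at extensive width. For an orthonormal embedding, it is replaced by the existence of a single sufficient matrix $M$. For wide Gaussian factors, it is replaced by convexity.

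Three questions remain open.

- **Narrow Gaussian factors.** For (G) with $\rho\le1+\beta$, we prove the reduction to finite-size denoising, eq. (A3). We do not compute the limit of $m_d$.
- **Hard phases.** For (O), we have not proved that (4) always has a unique solution. The formula for the optimal error does not need this, but our optimality guarantee for Algorithm 1 does.
- **Other channels.** We assume $\Delta>0$, and we analyze the algorithm only for linear labels.

## Appendix A: Proof of Result 1

### 1. The scalar channel

Write $h=\mathsf b_1$ and $\omega=\mathsf b_{1-e}$ for a Brownian motion $\mathsf b$. Itô's formula gives, as in [11],

$$
2\mathcal I'(e)=\mathbb E\,g_{1-e}^2,\qquad g_q=\mathbb E\big[\varphi'(h)\,\xi/\sqrt\Delta\ \big|\ y,(\mathsf b_u)_{u\le q}\big].
$$

The process $g_q$ is a continuous square-integrable martingale. So $\mathcal I$ is concave and $C^1$ on $[0,1]$. It is strictly increasing, since $g_q=0$ for some $q\in(0,1)$ would force $\varphi$ to be constant.

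Define the convex function

$$
\mathcal I^*(k)=\max_{e\in[0,1]}\{\mathcal I(e)-ke/2\},
$$

and the interval $\mathcal K=[2\mathcal I'(1),2\mathcal I'(0)]$.

### 2. Concentration of the overlap

Add the observation $Y_s=sT+\mathcal B_s$, where $\mathcal B$ is a Brownian motion in $\mathbb R^N$. Let $\bar T_s$ and $\Sigma_s$ be the posterior mean and covariance given $(\mathcal D_n,Y_s)$. Set

$$
F_n(s)=\frac{I(T;\mathcal D_n,Y_s)}N,\qquad e_n(s)=\frac{\mathbb E\operatorname{Tr}\Sigma_s}N,\qquad q_s=\frac{\|\bar T_s\|^2}N .
$$

The standard Gaussian-channel identities give $F_n'=e_n/2$ and $e_n'=-\mathbb E\operatorname{Tr}\Sigma_s^2/N$. Also $\mathbb Eq_s=1-e_n(s)$.

Let $\delta_n(s)=\mathbb E|q_s-\mathbb Eq_s|+\mathbb E\operatorname{Tr}\Sigma_s^2/N^2$. We claim that for fixed $\alpha_1$ and $\bar s$,

$$
\sup_{n\le\alpha_1N}\int_0^{\bar s}\delta_n(s)\,ds\to0 . \tag{A1}
$$

The second term of $\delta_n$ integrates to at most $1/N$. For the first, consider

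$$
\Lambda_s=\log\mathbb E_{T'}\exp\Big(-\frac{\|y-\varphi(\mathcal GT'/\sqrt N)\|^2}{2\Delta}+Y_s\cdot T'-\frac s2\|T'\|^2\Big).
$$

The gradient of $\Lambda_s$ in $(T,\mathcal G,\xi,\mathcal B_s)$ is bounded by a constant times the posterior average of

$$
\|T'\|+\big\|y-\varphi(\mathcal GT'/\sqrt N)\big\|\Big(1+\frac{\|\mathcal G\|_{\rm op}+\|T\|+\|T'\|}{\sqrt N}\Big).
$$

A posterior sample has the same joint law with the data as $T$. This bound is therefore $O(\sqrt N)$ in every $L^k$.

The Jacobian of $T$ in its Gaussian factors has operator norm $O(1)$ in every $L^k$. For (O), the Jacobian in the Haar rotation is $O(\sqrt d)$, while the Poincaré constant of $SO(d)$ is $O(1/d)$. The Poincaré inequality gives $\operatorname{Var}\Lambda_s=O(N)$.

By Itô's formula, $\Lambda_{s+\epsilon}-\Lambda_s$ equals $\frac N2\int_s^{s+\epsilon}q_u\,du$ plus a martingale increment of variance at most $N\epsilon$. Since $\bar T_s$ is a martingale, for $u\in[s,s+\epsilon]$ we have

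$$
\mathbb E|q_u-q_s|\le2\sqrt{e_n(s)-e_n(s+\epsilon)} .
$$

Consequently,

$$
\int_0^{\bar s}\mathbb E|q_s-\mathbb Eq_s|\,ds\le4\sqrt{\bar s\epsilon}+O\Big(\frac1{\epsilon\sqrt N}\Big).
$$

Letting $N\to\infty$ and then $\epsilon\to0$ proves (A1).

### 3. Adding one sample

Let $J_n(s)=N(F_{n+1}(s)-F_n(s))$. This is the expected entropy of the predictive density of a new label, minus the entropy of the noise. It is bounded and non-increasing in $n$.

Consider any sequence along which $\delta_n(s)\to0$ and $e_n(s)\to e$. Let $T^1,T^2$ be independent posterior samples. Then $\|T^a\|^2/N\to1$ in probability.

Given the data, the overlaps $T^1\cdot T^2/N$ and $T^a\cdot\bar T_s/N$ have mean $q_s$. Their variances are at most $(\operatorname{Tr}\Sigma_s^2+2\|\bar T_s\|^2\|\Sigma_s\|)/N^2$. So these overlaps converge to $1-e$.

Project $(T^1,T^2,\bar T_s)/\sqrt N$ on a fresh Gaussian input to obtain $(h^1,h^2,\omega)$. In the limit, $h^1$ and $h^2$ are independent $\mathcal N(\omega,e)$ variables given $\omega\sim\mathcal N(0,1-e)$.

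Write $\hat\pi$ for the predictive density, $P_{\rm out}(y|h)$ for the label density, and $\pi_e(y|\omega)$ for the density in the scalar problem. For each $y$,

$$
\mathbb E\big(\hat\pi(y)-\pi_e(y|\omega)\big)^2=\mathbb E\prod_{a=1,2}\big(P_{\rm out}(y|h^a)-\pi_e(y|\omega)\big)\to0 .
$$

The densities are uniformly bounded, so $|\hat\pi\log\hat\pi|=O(\hat\pi^{2/3})$. By Hölder's inequality and $\mathbb Ey^2=O(1)$, the region $|y|>R$ contributes $O(1/R)$ to the expected entropy. Hence $J_n(s)\to\mathcal I(e)$.

Along the same sequence, the test error with side information is $\mathbb Ey^2-\mathbb E\varphi(h^1)\varphi(h^2)$, which tends to $\mathcal E(e)$.

Combining the convergence of $J_n$ with (A1) gives

$$
\sup_{n\le\alpha_1N}\int_0^{\bar s}\big|J_n(s)-\mathcal I(e_n(s))\big|\,ds\to0 . \tag{A2}
$$

### 4. Summing the increments

We now show that, without any assumption on $m_d$,

$$
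F_n(s)-\min_{k\in\mathcal K}\big\{F_0(s+\alpha k)+\alpha\,\mathcal I^*(k)\big\}\to0,\qquad F_0(s)=\frac12\int_0^sm_d . \tag{A3}
$$

Draw $s_n$ uniformly in $[s,s+\epsilon]$. For $j=n-1,\dots,0$, set $s_j=s_{j+1}+k_j/N$ with $k_j\in\mathcal K$. Then

$$
F_{j+1}(s_{j+1})-F_j(s_j)=\frac{J_j(s_{j+1})}N-\frac12\int_{s_{j+1}}^{s_j}e_j(u)\,du . \tag{A4}
$$

In both choices below, $k_j$ is a non-decreasing function of $s_{j+1}$. Each map $s_{j+1}\mapsto s_j$ is then expanding, so every $s_j$ has density at most $1/\epsilon$.

Sum (A4) over $j$ and average over $s_n$. We use (A2) and the bound $\int_0^\infty(e_j(u)-e_j(u+a))\,du\le a$, with $a=O(1/N)$. This gives

$$
\mathbb EF_n(s_n)=\mathbb EF_0(s_0)+\frac1N\sum_j\mathbb E\Big[\mathcal I(e_j(s_{j+1}))-\frac{k_j}2e_j(s_{j+1})\Big]+o(1).
$$

For the upper bound, take $k_j=k$. Each bracket is at most $\mathcal I^*(k)$.

For the lower bound, take $k_j=2\mathcal I'(e_j(s_{j+1}))$. This is non-decreasing in $s_{j+1}$, because $\mathcal I'$ and $e_j$ are both non-increasing. Each bracket now equals $\mathcal I^*(k_j)$. If $\bar k$ is the mean of the $k_j$, then $s_0=s_n+n\bar k/N$, and convexity gives $\sum_j\mathcal I^*(k_j)\ge n\,\mathcal I^*(\bar k)$.

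Every $F_j$ is $\frac12$-Lipschitz, so letting $\epsilon\to0$ proves (A3).

### 5. State equations and test error

Assume now $m_d\to m$, and call $F(\alpha,s)$ the limit of $F_n(s)$.

At $s=0$, the limiting objective in (A3) is non-increasing to the left of $\mathcal K$ and non-decreasing to its right. At a minimizer $k\in\mathcal K$, the first-order condition says that $e=m(\alpha k)$ attains the maximum defining $\mathcal I^*(k)$. This also holds if $k=0$, since $m(0)=1$. Thus $k=2\mathcal I'(e)$, which is (4) with $\lambda=\alpha k$. At any solution of (4), the objective equals the expression in (3). This proves (3).

The function $F(\cdot,0)$ is concave, hence differentiable outside a countable set. At a point of differentiability, the envelope theorem gives $\partial_\alpha F=\mathcal I(e)$ for every minimizer. As $\mathcal I$ is strictly increasing, the minimizer is unique.

Whenever the minimizer is unique, the envelope theorem gives $\partial_\alpha F(\alpha,0)=\mathcal I(e_*)$ and $\partial_s^+F(\alpha,0)=e_*/2$. Concavity in $n$ then yields $J_n(0)\to\mathcal I(e_*)$.

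Concavity in $s$, (A1) and a diagonal argument give $\sigma_d\to0$ with $\delta_n(\sigma_d)\to0$ and $e_n(\sigma_d)\to e_*$. By step 3, $J_n(\sigma_d)\to\mathcal I(e_*)$, and the test error with side information tends to $\mathcal E(e_*)$.

Finally, $J_n(0)-J_n(\sigma_d)\to0$ is the expected relative entropy between the predictive laws with and without side information. By Pinsker's inequality and the bounded moments of $y$, their means agree asymptotically in $L^2$. Hence $E_{\rm gen}\to\mathcal E(e_*)$. ∎

## Appendix B: Proof of Result 2

Write $\bar\rho=1-\rho$ and $\operatorname{tr}=\operatorname{Tr}/d$. Inside integrals against $\nu$, set $b=\lambda c/\rho$, $w=b/(1+b)$ and $a=1/b$.

### 1. The posterior depends on one matrix

Let $P=U^*U^{*\top}/d$, a uniformly random projector of rank $r$. Given $P$, the columns of $Y$ are independent with laws $\mathcal N(0,I+b_jP)$.

The determinant of $I+b_jP$ does not depend on $P$, and its inverse is $I-w_jP$. The posterior density of $P$ is therefore proportional to $\exp(\frac d2\operatorname{Tr}PM)$. Moreover,

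$$
\sqrt\lambda\,\mathbb E[T\mid Y]=\hat P\,YW,\qquad\hat P=\mathbb E[P\mid Y]. \tag{B1}
$$

The matrix $\hat P$ is the gradient of the convex, conjugation-invariant function $M\mapsto\frac2d\log\mathbb E_P\exp(\frac d2\operatorname{Tr}PM)$. By invariance, it is scalar on each eigenspace of $M$.

Apply monotonicity of the gradient to $M$ and to the matrix obtained by exchanging two of its eigenvectors. This shows that the eigenvalues of $\hat P$ are ordered like those of $M$. Hence $\hat P=f_d(M)$ for a random non-decreasing function $f_d$ with values in $[0,1]$.

### 2. Resolvents

In a basis adapted to $P$, the rows of $YW^{1/2}$ are independent centered Gaussian vectors. The first $r$ have covariance $\operatorname{diag}(b_j)$, and the others have covariance $\operatorname{diag}(w_j)$. We use the deterministic equivalents for such two-class matrices, rewritten in our normalization.

**Previous result** ([16], Propositions "Definition of $g_1,\dots,g_k$" and "Deterministic Equivalents"). *Every subsequence has a further subsequence along which, in probability for $z\in\mathbb C^+$,*

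$$
\operatorname{tr}P(M-z)^{-1}\to g_1(z),\qquad\operatorname{tr}(I-P)(M-z)^{-1}\to g_0(z).
$$

*The limits are Stieltjes transforms of compactly supported measures $\mu_1,\mu_0$ on $\mathbb R_+$, of masses $\rho,\bar\rho$. They satisfy*

$$
z=-\frac\rho{g_1}+\beta\int\frac{b\,d\nu}{1+bg_1+wg_0},\qquad z=-\frac{\bar\rho}{g_0}+\beta\int\frac{w\,d\nu}{1+bg_1+wg_0}. \tag{B2}
$$

*In normalized traces against bounded deterministic matrices, the resolvent of $W^{1/2}Y^\top YW^{1/2}/d$ may be replaced by $-z^{-1}\operatorname{diag}(1+b_jg_1+w_jg_0)^{-1}$.*

We identify the limits below, so the choice of subsequence does not matter. Put $\mu=\mu_0+\mu_1$ and $g=g_0+g_1$.

We also need $M_2=YW^2Y^\top/d$. The last statement and (B2) give

$$
\operatorname{tr}M_2(M-z)^{-1}\to\beta\int w\,d\nu-z-\frac{\bar\rho}{g_0}. \tag{B3}
$$

Call $\mu_2$ the corresponding measure. Since $0\preceq M_2\preceq M$, we have $\mu_2(dz)\le z\,\mu(dz)$.

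### 3. The two equations factorize

Define $x_1,x_2$ by $x_1+x_2=1+g$ and $x_1x_2=g_1$. Then

$$
g_0=-(1-x_1)(1-x_2),\qquad(1+b)(1+bg_1+wg_0)=(1+bx_1)(1+bx_2).
$$

Multiply the first equation of (B2) by $x_2$ and the second by $1-x_2$, and add them. The numerator under the integral becomes $b(1+b)x_2+b(1-x_2)=b(1+bx_2)$. Therefore

$$
z=-\frac\rho{x_1}+\frac{\bar\rho}{1-x_1}+\beta\int\frac{b\,d\nu}{1+bx_1}=K(x_1).
$$

By symmetry, $K(x_2)=z$ as well.

In particular, neither root is real for $z\in\mathbb C^+$. As $z\to i\infty$, the roots behave like $-\rho/z$ and $1-\bar\rho/z$. By continuity, both lie in $\mathbb C^+$ for every $z\in\mathbb C^+$. They are distinct outside a discrete set, because $(x_1-x_2)^2$ is analytic and not identically zero.

The equation $K=z$ has at most two distinct roots in $\mathbb C^+$. Indeed, distinct roots $y_i\in\mathbb C^+$ satisfy

$$
\frac{z-\bar z}{y_i-\bar y_j}=\frac\rho{y_i\bar y_j}+\frac{\bar\rho}{(1-y_i)(1-\bar y_j)}-\beta\int\frac{d\nu}{(y_i+a)(\bar y_j+a)} .
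$$

The left side is a positive definite Cauchy matrix. The right side has at most two positive eigenvalues.

Finally, $xK(x)\to\beta-1$ as $x\to\infty$. Hence $|x_i|=O(1+1/|z|)$.

### 4. The real axis

On $(0,1)$, $K$ runs from $-\infty$ to $+\infty$. So $K=z$ has a root $p\in(0,1)$ for every real $z$. For $z=0$ this root is unique, since $xK(x)$ is increasing on $(0,1)$.

Let $z\in\Omega$, with a root $x\in\mathbb C^+$. The function $y(1-y)(K(y)-z)$ is a quadratic polynomial minus $\beta\int\frac{a(1+a)}{y+a}d\nu$. Its divided difference at $y,p,x,\bar x$ gives

$$
\frac{y(1-y)(K(y)-z)}{(y-p)(y-x)(y-\bar x)}=\beta\int\frac{a(1+a)\,d\nu}{(y+a)(p+a)|x+a|^2}.
$$

The right side is positive for $y>0$, and has negative imaginary part for $y\in\mathbb C^+$. So $p$ and $x$ are unique and simple, and $K'(p)>0$. This proves item 1.

When $z$ moves into $\mathbb C^+$, these two roots continue to two distinct roots in $\mathbb C^+$. By step 3 they are $x_1$ and $x_2$. The boundary values on $\Omega$ are therefore

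$$
g=x+p-1,\qquad g_1=xp,\qquad g_0=-(1-x)(1-p).
$$

At any other real $z\ne0$, the imaginary parts of both roots tend to zero. The roots are locally bounded away from $z=0$. Stieltjes inversion then gives, on $(0,\infty)$,

$$
d\mu=\frac{\operatorname{Im}x}\pi\mathbf 1_\Omega\,dz,\qquad d\mu_1=p\,d\mu,\qquad d\mu_2=\frac{\bar\rho\,d\mu}{(1-p)|1-x|^2}. \tag{B4}
$$

It remains to treat the origin. Suppose $\mu(\{0\})>0$, and let $z\to0$ non-tangentially. One root, say $x_1$, diverges like $1/|z|$, and $zx_1=x_1K(x_1)\to\beta-1$. The other root $x_2=g_1/x_1$ stays bounded. So $\mu(\{0\})=1-\beta$, and

$$
x_2\to\mu_1(\{0\})/\mu(\{0\})\in[0,1].
$$

Since $K(x_2)\to0$, this limit is $p(0)$. Conversely, if $\beta<1$, the rank of $M$ forces an atom at zero.

This proves item 2. It also shows that $\mu_1=p\,\mu$ everywhere, so $\int p\,d\mu=\rho$.

### 5. Convergence of the posterior mean

For bounded continuous $u$,

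$$
\operatorname{tr}\hat Pu(M)=\mathbb E[\operatorname{tr}Pu(M)\mid Y]\to\int up\,d\mu\quad\text{in }L^1 .
$$

Pass to a subsequence on which this convergence holds almost surely for a countable determining family of $u$, and the spectral distribution converges almost surely. For each such outcome, Helly's theorem gives pointwise subsequential limits $f_\infty$ of $f_d$.

The kernel of $M$ has dimension $(d-L)_+$, and the non-zero eigenvalues have an atomless limit. A monotone function has only countably many jumps. Hence

$$
\operatorname{tr}\Psi(\hat P,M)\to\int\Psi(f_\infty(z),z)\,\mu(dz)
$$

for bounded continuous $\Psi$ on $[0,1]\times\mathbb R_+$. Comparing the two limits gives $f_\infty=p$, $\mu$-almost everywhere. We conclude that, for bounded continuous $f$,

$$
\mathbb E\operatorname{tr}\big(\hat P-f(M)\big)^2\to\int(p-f)^2d\mu . \tag{B5}
$$

The norm $\|M_2\|_{\rm op}$ has bounded moments. Approximating $p$ by continuous functions in (B5), and using (B1) and (B3), gives

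$$
m_d(\lambda)\to1-\frac1{\beta\lambda}\int p^2d\mu_2 . \tag{B6}
$$

The same argument shows that $\lambda^{-1/2}f(M)YW$ has excess error $\frac1{\beta\lambda}\int(f-p)^2d\mu_2$. Since $\mu_2\le z\mu$ and $\mu$ has compact support, this proves item 4.

### 6. Simplifying the error

Let $\theta(x)=x/(1-x)$, and define on $\mathbb C^+$

$$
H=\frac{g_1g}{g_0}=-\theta(x_1)\theta(x_2)\,g=x_1\theta(x_2)+x_2\theta(x_1)-\theta(x_1)\theta(x_2).
$$

This function is analytic, and $H\sim-\rho/(\bar\rho z)$ at infinity. On $\Omega$,

$$
\operatorname{Im}H=\theta(p)\operatorname{Im}x-p\,\theta(p)\operatorname{Im}\theta(x).
$$

At the other non-zero real points, $\operatorname{Im}H$ vanishes.

For bounded $z$ the roots stay away from the pole of $K$ at $1$, so $\theta(x_i)$ is bounded. Thus $zH$ is bounded near zero. By step 4, $-zH\to(1-\beta)_+\theta(p(0))$ non-tangentially.

Apply Cauchy's theorem on a large half-disc indented at zero, and use (B4). We obtain

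$$
\bar\rho\int\theta(p)\,d\mu-\int p^2d\mu_2=\rho . \tag{B7}
$$

The equation $K(p)=z$ can be written as

$$
\beta\int\frac{bp}{1+bp}\,d\nu=zp+\rho-\bar\rho\,\theta(p).
$$

Integrate it against $\mu$. We have $\int zp\,d\mu=\lim\mathbb E\operatorname{tr}PM=\beta\lambda$. With (B7), this gives

$$
\beta\iint\frac{bp}{1+bp}\,d\nu\,d\mu=\beta\lambda-\int p^2d\mu_2 .
$$

Together with (B6), this is (7).

The proof applies unchanged to any sequence $\lambda_d\to\lambda>0$, so $m$ is continuous on $(0,\infty)$. Revealing $P$ gives $m(\lambda)\ge\int c\,(1+\lambda c/\rho)^{-1}d\nu$, so $m(0^+)=1$. ∎

## Appendix C: Proof of Result 3

**Log-concavity.** Stack $U^*$ and $V^{*\top}$ into a $(d+L)\times r$ Gaussian matrix $A$, and set $\Gamma=AA^\top/r$. Then $T=\sqrt r\,\mathcal A\Gamma$, where $\mathcal A\Gamma=B^{1/2}\Gamma_{12}C^{1/2}$ is a bounded linear map of the off-diagonal block.

On the positive cone, the Wishart density of $\Gamma$ is proportional to $\exp(-\frac r2\operatorname{Tr}v(\Gamma))$, with

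$$
v(x)=x-\frac{r-d-L-1}r\log x .
$$

For $\rho>1+\beta$ and large $d$, this potential is convex. By Prékopa's theorem the law of $T$ is log-concave. The Brascamp–Lieb inequality then bounds the posterior covariance in (2) by $\Sigma\preceq I/\lambda$. Therefore

$$
(\lambda m_d)'=\frac1N\,\mathbb E\operatorname{Tr}(\Sigma-\lambda\Sigma^2)\ge0 .
$$

For linear labels, (4) reads $\alpha=\lambda\Delta+\lambda m(\lambda)$. Its right side is strictly increasing, so the solution is unique.

**Regularization.** Choose a compact interval in $(0,\infty)$ whose interior contains the limiting spectrum of $\Gamma$. Let $\tilde v$ be the $C^2$ function that equals $v$ on this interval and is quadratic outside it. Then $\tilde v''$ lies between two positive constants.

By the logarithmic Sobolev inequality, the relative entropy of the Wishart law with respect to the modified law is

$$
O\big(r\,\mathbb E\|(v'-\tilde v')(\Gamma)\|^2\big).
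$$

This tends to zero, because eigenvalues leave the interval with exponentially small probability, and the fixed moments of $\|\Gamma^{\pm1}\|_{\rm op}$ grow at most polynomially.

The two priors are thus close in total variation, and $\|T\|^2/N$ has bounded moments under both. Their denoising errors differ by $o(1)$, so we may use $\tilde v$.

**The denoiser.** The posterior of $\Gamma$ is now proportional to $e^{-r\mathcal V}$, where

$$
\mathcal V(\Gamma)=\tfrac12\operatorname{Tr}\tilde v(\Gamma)+\tfrac12\big\|Y/\sqrt r-\sqrt\lambda\,\mathcal A\Gamma\big\|^2 .
$$

The Hessian of $\mathcal V$ lies between constants $\kappa$ and $\kappa'$, with $\kappa>0$. Starting from $\Gamma_0=0$, iterate

$$
\Gamma_{j+1}=\Gamma_j-\epsilon\nabla\mathcal V(\Gamma_j)+\sqrt{2\epsilon/r}\;\Xi_j,
$$

with independent standard Gaussian symmetric matrices $\Xi_j$.

Let $D=O(d^2)$ be the dimension of the space of symmetric matrices, and $\mathcal W_j$ the quadratic Wasserstein distance from the law of $\Gamma_j$ to the posterior. For $\epsilon\le2/(\kappa+\kappa')$, [17, Theorem 1] gives

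$$
\mathcal W_j\le(1-\kappa\epsilon)^j\,\mathcal W_0+1.65\,\frac{\kappa'}{\kappa}\sqrt{\epsilon D/r}.
$$

Here $\mathbb E\mathcal W_0^2=O(d)$. Our denoiser is the average of $\sqrt r\,\mathcal A\Gamma_j$ over $\ell$ independent runs. Uniformly in $d$, its excess error per entry is

$$
O\big(e^{-2\kappa\epsilon j}+\epsilon+1/\ell\big). \tag{C1}
$$

**The limit.** For fixed $\epsilon,j,\ell$, the denoiser is built from Gaussian matrices, $B$ and $C$ by finitely many sums, products and continuous matrix functions. Its error converges by asymptotic freeness. Since (C1) can be made arbitrarily small, $m_d$ converges.

The iterates have bounded operator norm with high probability. We may therefore replace $\tilde v'$ and the square roots of $B$ and $C$ by polynomials, at arbitrarily small cost.

Averaging over the $\Xi_j$ can only lower the error. By Wick's formula, the result is, to leading order, a polynomial in $Y/\sqrt d$, $Y^\top/\sqrt d$, $B$ and $C$. Its coefficients are products of normalized traces, which converge to constants. No estimator beats the posterior mean, so (8) follows.

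Continuity on $(0,\infty)$ holds because $m$ is non-increasing and $\lambda m$ is non-decreasing. Continuity at zero follows by revealing $U^*$, which leaves a Gaussian problem. ∎

## Appendix D: Proof of Result 4

We use state evolution for non-separable denoisers.

**Previous result** ([18], Theorem 1 and Section 7). *Let the signal $T$ be deterministic, with $\|T\|^2/N$ convergent. Let each $\eta_t$ be Lipschitz uniformly in $d$. Suppose that*

$$
\frac1N\,\mathbb E\,T\cdot\eta_t(T+Z)\qquad\text{and}\qquad\frac1N\,\mathbb E\,\eta_s(T+Z)\cdot\eta_t(T+Z')
$$

*converge for all centered Gaussian $(Z,Z')$ with i.i.d. pairs of coordinates. Then, for fixed $t$, the iteration of Algorithm 1 satisfies $\|\hat T_t-T\|^2/N\to e_t$ in probability. The coefficients $o_t$ may be replaced by consistent estimates.*

We apply this conditionally on $T$ and on the auxiliary matrices of Appendix C.

For (O), the denoiser multiplies by $W^{1/2}$, applies $\sigma\mapsto\sigma f(\lambda\sigma^2/d)$ to the singular values, and multiplies by $W^{1/2}$ again. This scalar map is odd and Lipschitz uniformly in $d$. The matrix map is therefore uniformly Lipschitz in Frobenius norm. For (G), the denoiser is a finite composition of uniformly Lipschitz maps. In both cases, the required limits exist almost surely by asymptotic freeness and polynomial approximation.

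The exact recursion $e_{t+1}=m(\alpha/(\Delta+e_t))$ is given by a continuous non-decreasing map. From $e_0=1$, it decreases to $e_{\rm alg}$. Choose a finite $t$ at which it is within $\varepsilon/2$ of this limit.

By item 4 of Result 2, or by (C1), the denoisers can be chosen so that the actual recursion stays within $\varepsilon/2$ of the exact one up to time $t$. The test error of the returned estimator is $\Delta+\|\hat T_t-T\|^2/N$, which proves the claim. ∎

## References

[1] V. Erba, E. Troiani, L. Biggio, A. Maillard and L. Zdeborová, *Bilinear sequence regression: A model for learning from long sequences of high-dimensional tokens*, arXiv:2410.18858.

[2] Y. Xu, A. Maillard, L. Zdeborová and F. Krzakala, *Fundamental limits of matrix sensing: Exact asymptotics, universality, and applications*, arXiv:2503.14121.

[3] J. Bun, R. Allez, J.-P. Bouchaud and M. Potters, *Rotational invariant estimator for general noisy matrices*, IEEE Trans. Inf. Theory 62 (2016).

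[4] E. Troiani, V. Erba, F. Krzakala, A. Maillard and L. Zdeborová, *Optimal denoising of rotationally invariant rectangular matrices*, Mathematical and Scientific Machine Learning (2022).

[5] Z. He, Q. Chen, J. Ma, H. Zhang and X. Yuan, *Extensive-rank matrix denoising under i.i.d. non-Gaussian noise*, arXiv:2611.29179.

[6] D. Hong, F. Yang, J. A. Fessler and L. Balzano, *Optimally weighted PCA for high-dimensional heteroscedastic data*, arXiv:1810.12862.

[7] Y. Zhang and M. Mondelli, *Matrix denoising with doubly heteroscedastic noise: Fundamental limits and optimal spectral methods*, arXiv:2405.13912.

[8] M. Letey, Y. M. Lu, C. Pehlevan and J. Zavatone-Veth, *Sequential correlations change in-context learning: Effective context length and architectural mismatch*, arXiv:2607.03660.

[9] O. Besson, N. Dobigeon and J.-Y. Tourneret, *Minimum mean square distance estimation of a subspace*, arXiv:1101.3462.

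[10] O. Ledoit and S. Péché, *Eigenvectors of some large sample covariance matrix ensembles*, Probab. Theory Relat. Fields 151 (2011).

[11] J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborová, *Optimal errors and phase transitions in high-dimensional generalized linear models*, PNAS 116 (2019).

[12] J. Barbier and N. Macris, *The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference*, Probab. Theory Relat. Fields 174 (2019).

[13] G. Reeves and H. D. Pfister, *The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact*, IEEE Trans. Inf. Theory 65 (2019).

[14] A. Guionnet and D. Shlyakhtenko, *Free diffusions and matrix models with strictly convex interaction*, Geom. Funct. Anal. 18 (2009).

[15] D. Jekel, *An elementary approach to free entropy theory for convex potentials*, arXiv:1805.08814; *Conditional expectation, entropy, and transport for convex Gibbs laws in free probability*, Int. Math. Res. Not. (2022).

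[16] F. Benaych-Georges and R. Couillet, *Spectral analysis of the Gram matrix of mixture models*, ESAIM Probab. Stat. 20 (2016), arXiv:1510.03463.

[17] A. S. Dalalyan and A. Karagulyan, *User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient*, Stochastic Process. Appl. 129 (2019).

[18] R. Berthier, A. Montanari and P.-M. Nguyen, *State evolution for approximate message passing with non-separable functions*, Inf. Inference 9 (2020), arXiv:1708.03950.
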